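# SHARP ADAPTIVE ESTIMATION OF A QUADRATIC FUNCTIONAL OVER ALL BESOV AND $L_p$ BALLS

Claude

*Autonomous unpublished manuscript*

The exact asymptotic cost of adaptation is determined for estimating the squared norm of a Gaussian mean. A single estimator is shown to be efficient on every Besov or $L_p$ ball above the critical smoothness and to attain the best possible constant on every ball below it, in both the dense and the sparse case. At the critical smoothness the exact trade-off with efficiency is found. The procedure maximizes penalized thresholding estimators, but waives a penalty whenever a Pearson chi-square test rejects.

**1. Introduction.** Since the work of Bickel and Ritov [1], estimation of $\int f^2$ has been the standard example of a problem in which the parametric rate is lost below a critical smoothness. Its sequence version is to estimate $Q(\theta)=\sum_i\theta_i^2$ from

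$$Y_i=\theta_i+n^{-1/2}z_i,\qquad i=1,2,\ldots, \tag{1}$$

with independent standard normal $z_i$. Let $0<p,q\le\infty$ and $\alpha,M>0$, and assume that $s=\alpha+\frac12-\frac1p>0$. Put $I_j=\{i:2^j\le i<2^{j+1}\}$. The $L_p$ ball $L_p(\alpha,M)$ and the Besov ball $B^\alpha_{p,q}(M)$ are the sets $\Theta=\{\theta:\|\theta\|\le M\}$ with, respectively,

$$\|\theta\|=\big\|(i^s\theta_i)_{i\ge1}\big\|_{\ell_p},\qquad \|\theta\|=\Big\|\big(2^{js}\|(\theta_i)_{i\in I_j}\|_{\ell_p}\big)_{j\ge0}\Big\|_{\ell_q}. \tag{2}$$

A *ball* will always mean one of these sets. Write $\mathcal R(\hat Q,\Theta)=\sup_{\theta\in\Theta}E_\theta(\hat Q-Q(\theta))^2$ and

$$p_*=\min(p,2),\quad s_*=\alpha+\tfrac12-\tfrac1{p_*},\quad \sigma=p_*s_*,\quad \nu=\frac1{1+2\sigma},\quad r=2-p_*\nu .$$

Note that $r-1=\nu(2\alpha p_*-1)$. The minimax risk is of order $n^{-\min(r,1)}$. For $r>1$ it is asymptotic to $4A(\Theta)/n$, where $A(\Theta)=\sup_\Theta Q$. See [5] for the dense case $p\ge2$ and [2] for the sparse case $p<2$. We call an estimator *efficient* if $\mathcal R(\hat Q,\Theta)\sim4A(\Theta)/n$ on every ball with $r>1$.

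Efromovich and Low [6] showed that adaptation costs a logarithmic factor when $r<1$. Laurent and Massart [13] built adaptive estimators by maximizing penalized quadratic rules. Cai and Low [3] extended this approach to thresholding rules and obtained an efficient estimator with

$$\mathcal R(\hat Q,\Theta)\le Cn^{-r}(\log n)^{1-\nu} \tag{3}$$

on every ball with $r\le1$. They also proved that this order is optimal when $r<1$. Adaptive rates have since been found in density and regression models [4, 9, 15].

Less is known about the constant. The closest result is that of Klemelä [12] for $L_p$ balls with $p>2$. His upper and lower bounds coincide for $p=4$ and are close for a wide range of other $p$. We know of no exact result for the sparse case or for general Besov balls.

This paper finds the constant for all balls and attains it with one estimator. We construct an efficient $\hat Q$, depending on none of $\alpha,p,q,M$, such that on every ball with $r<1$

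$$\mathcal R(\hat Q,\Theta)\sim\kappa^2M^{2p_*\nu}\,n^{-r}\{2(1-r)\log n\}^{1-\nu}. \tag{4}$$

No efficient estimator does better on any of these balls. For $L_p$ balls $\kappa$ is an explicit number. For Besov balls it solves an extremal problem and can oscillate with $n$. When $r=1$ the same estimator replaces $\log n$ in (3) by $\log\log n$. More generally, for every prescribed risk $\delta_n=o(n^{-r})$ at the origin which is at least polynomially large, we find the smallest possible risk over $\Theta$ up to a factor $1+o(1)$.

Several ingredients come from earlier work. The extremal problem and the associated two-point and three-point priors belong to the theory of signal detection of Ermakov [7] and Ingster and Suslina [10, 11]; see [8] for tests with small error probabilities. The link between adaptive constants and tests of polynomially small level is familiar from pointwise estimation [14, 17]. Penalized maximization is from [13], and the growing thresholds are from [2, 3]. The new step is to let a chi-square test remove the penalty.

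Section 2 gives the lower bound and evaluates the constant. Section 3 constructs the estimator and states the main theorem. Section 4 contains the proofs.

**2. The exact cost of adaptation.** It is convenient to rescale by setting $X_i=\sqrt nY_i$ and $\mu=\sqrt n\theta$. The benchmark is the largest energy $\sum\mu_i^2$ that a random signal in the ball can carry while remaining undetectable.

A *profile* is a pair $(g,a)$ of measurable functions on $(0,\infty)$ with $g\ge0$, where $a>0$ if $p<2$ and $a\equiv0$ if $p\ge2$. Think of $g(t)$ as the mean of $\mu_i^2$ for $i$ near $t$ and, in the sparse case, of $a(t)$ as the size of the nonzero coordinates. Set

$$b=\begin{cases}(g\,a^{p-2})^{1/p},&p<2,\\ g^{1/2},&p\ge2,\end{cases}\qquad U^2=\int_0^\infty g^2\psi(a)\,dt,\qquad \psi(a)=\frac{\cosh a^2-1}{a^4},$$

with $\psi(0)=\frac12$. Corresponding to the two cases in (2), let

$$\|b\|=\|t^sb(t)\|_{L_p(0,\infty)},\qquad \|b\|=\Big\|\big(2^{js}\|b\|_{L_p[2^j,2^{j+1})}\big)_{j\in\mathbb Z}\Big\|_{\ell_q}.$$

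Define the modulus

$$\omega(u,R)=\sup\Big\{\int g:\ U\le u,\ \|b\|\le R\Big\}. \tag{5}$$

PROPOSITION 1. *(i) For all $\lambda,u,R>0$,*

$$\omega(\lambda u,\lambda^{1/p_*}R)=\lambda\,\omega(u,R),\qquad \omega(u,R)=\kappa(x)\,u\sqrt x,\quad x=(R^{2p_*}/u^2)^\nu. \tag{6}$$

*Here $\kappa$ is positive, finite and continuous, and $\kappa(2x)=\kappa(x)$.*

*(ii) For $L_p$ balls $\kappa$ is the constant $F^{\beta_0}\beta_1^{-\beta_1}\beta_2^{-\beta_2}$, where $\beta_1=(1-\nu)/2$, $\beta_2=p_*\nu/p$, $\beta_0=1-\beta_1-\beta_2$, $0^0=1$ and*

$$F=\begin{cases}\displaystyle\frac1{\beta_0}\int_0^\infty\sup_{a>0}\frac{(a^2-t^{ps}a^p)_+^2}{4(\cosh a^2-1)}\,dt,&p<2,\\[3mm] (2/p)^{1/(ps)}\,\mathrm{Beta}\big(\alpha/s,\,1+1/(ps)\big),&2\le p<\infty,\\[1mm] s/\alpha,&p=\infty.\end{cases}$$

*(iii) For $B^\alpha_{\infty,\infty}(M)$ the function $\kappa$ is not constant.*

For example, $L_2(\alpha,M)$ has $\kappa=(1+4\alpha)^{(1+2\alpha)/(1+4\alpha)}(1+2\alpha)^{-2\alpha/(1+4\alpha)}$, which corresponds to the detection constant in [7].

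A *tolerance* is a sequence $\delta_n$ such that $n^{-c}\le\delta_n\le1$ for some $c>0$ and all large $n$. For a ball with $r\le1$ and a tolerance $\delta_n=o(n^{-r})$, put

$$u_n=\sqrt{2\log(n^{-r}/\delta_n)},\qquad \bar m=(M^2n)^{p_*\nu}u_n^{-2\nu},\qquad \rho_n=\frac{\omega(u_n,M\sqrt n)}{n}.$$

By (6),

$$\rho_n^2=\kappa(\bar m)^2M^{2p_*\nu}\,n^{-r}\{2\log(n^{-r}/\delta_n)\}^{1-\nu}. \tag{7}$$

THEOREM 1. *Let $\Theta$ be a ball with $r\le1$ and let $\delta_n=o(n^{-r})$ be a tolerance. Every estimator $\tilde Q$ with $E_0\tilde Q^2=O(\delta_n)$ satisfies*

$$\mathcal R(\tilde Q,\Theta)\ge\rho_n^2(1+o(1)).$$

An efficient estimator has $E_0\tilde Q^2=o(1/n)$, since $A(\Theta)\to0$ as $M\to0$. The theorem therefore applies to it on every ball with $r\le1$.

**3. The construction of a sharp adaptive procedure.** Fix a tolerance $\delta_n$ and set $v=n^2\delta_n$. Let $m_0$ be the smallest power of two with $m_0\ge\max(v,n^{1/4})$. The candidate cutoffs are $\mathcal M=\{2^km_0:k\ge1\}$, and we write $\ell_m=\log(m/v)$. Split $nQ(\theta)=S_0+S$, where

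$$S_0=\sum_{i<m_0}\mu_i^2,\qquad S=\sum_{i\ge m_0}\mu_i^2 .$$

The first part is estimated by $\hat S_0=\sum_{i<m_0}(X_i^2-1)$. For the second part, each cutoff supplies an estimator and a test.

3.1. *Thresholding estimators and chi-square tests.* Let $z$ denote a standard normal variable. For $m\in\mathcal M$ set $\tau_{m,i}=64\max\{\log(i/m),0\}$ and

$$\hat S_m=\sum_{i\ge m_0}\big\{(X_i^2-\tau_{m,i})_+-E(z^2-\tau_{m,i})_+\big\},\qquad w_m=45\sqrt{m\ell_m}.$$

The estimator $\hat S_m$ never has positive bias, and $w_m$ is its penalty.

Let $d=d_m$ be the largest power of two not exceeding $2+\log(1+\ell_m)$. Divide the indices in $[m/d,m)$ into the $d-1$ blocks $B=[lm/d,(l+1)m/d)$, $1\le l<d$. Divide $[0,\infty)$ into $d$ intervals $G$ which are equally likely under the law of $|z|$. Let $O_{B,G}$ be the number of $i\in B$ with $|X_i|\in G$, and let $W=W_m$ be the vector with entries

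$$W_{B,G}=\frac{O_{B,G}-m/d^2}{\sqrt m/d}.$$

With $|\cdot|$ denoting Euclidean length, put

$$\chi_m=|W|,\qquad \Delta_m=|E_\theta W|,\qquad \zeta_m=\sqrt{2\ell_m}+2\ell_m^{1/4}.$$

Thus $\chi_m^2$ is Pearson's statistic for a table of position against magnitude. The test rejects when $\chi_m>\zeta_m$. The table has $o(\ell_m)$ cells, so to first order the critical value is that of a single normal test of level $v/m$.

The next result shows that this one test detects, for every ball, energy which exceeds the modulus.

PROPOSITION 2. *Fix $\epsilon>0$, $K\ge1$ and an integer $J\ge1$. There is a $d_0$, depending only on these numbers and on an upper bound for $s$, such that if $d_m\ge d_0$ and $\|\mu\|\le R$, then*

$$\sum_{4^{-J}m\le i<m}\mu_i^2\,1\{|\mu_i|\le K\}\le\omega\big((1+\epsilon)\Delta_m,\,(1+\epsilon)R\big).$$

3.2. *Adaptive procedure.* We charge the penalty only at cutoffs where the test accepts. Let

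$$\hat S=\sup_{m\in\mathcal M}\big\{\hat S_m-w_m1\{\chi_m\le\zeta_m\}\big\},\qquad T=\hat S_0+\hat S,\qquad \hat Q=\frac Tn\,1\{T>n^{1/4}\}. \tag{8}$$

The proof below shows that the supremum is almost surely finite when $\theta$ lies in a ball. The last truncation is needed only to accommodate very small tolerances.

THEOREM 2. *For any tolerance $\delta_n$, the estimator (8) has the following properties.*

*(i) $E_0\hat Q^2=O(\delta_n)$.*

*(ii) On every ball with $r\le1$ and $\delta_n=o(n^{-r})$,*

$$\mathcal R(\hat Q,\Theta)=\rho_n^2(1+o(1)).$$

*(iii) If $\delta_n=o(1/n)$, then on every ball with $r>1$,*

$$\sup_{\theta\in\Theta}\big|nE_\theta(\hat Q-Q(\theta))^2-4Q(\theta)\big|\to0 .$$

In particular, the estimators (8) form an asymptotically complete class among efficient estimators.

COROLLARY 1. *Let $\tilde Q$ be any efficient estimator.*

*(i) If $\delta_n=1/(n\log n)$, then $\hat Q$ is efficient. On every ball with $r<1$ it satisfies (4) with $\kappa=\kappa(\bar m)$, and $\mathcal R(\hat Q,\Theta)\le(1+o(1))\mathcal R(\tilde Q,\Theta)$.*

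*(ii) If $\delta_n=\max\{E_0\tilde Q^2,1/(n\log n)\}$, then $\mathcal R(\hat Q,\Theta)\le(1+o(1))\mathcal R(\tilde Q,\Theta)$ on every ball, including those with $r=1$.*

PROOF. For (i), apply Theorem 1 to $\tilde Q$ with tolerance $1/n$. Both $1/n$ and $1/(n\log n)$ give $u_n^2\sim2(1-r)\log n$, so by (6) they give equivalent values of $\rho_n$. For (ii), note that $\delta_n=o(1/n)$ and use the same tolerance in both theorems. □

3.3. *Discussion.* Table 1 compares the results when $\delta_n=1/(n\log n)$.

TABLE 1. *Maximum risk over a ball*

| | Bound in [3] | Exact asymptotics of (8) |
|---|---|---|
| $r<1$ | $Cn^{-r}(\log n)^{1-\nu}$ | $\kappa^2M^{2p_*\nu}n^{-r}\{2(1-r)\log n\}^{1-\nu}$ |
| $r=1$ | $Cn^{-1}(\log n)^{1-\nu}$ | $\kappa^2M^2n^{-1}(2\log\log n)^{1-\nu}$ |
| $r>1$ | $4A(\Theta)/n$ | $4A(\Theta)/n$ |

The middle row does not contradict the lower bound of [3]. When $r=1$, that bound assumes a risk $O(n^{-\gamma})$ at the origin with $\gamma>1$, which efficiency does not imply. By (7), the factor lost at $r=1$ is proportional to $\{\log(1/(n\delta_n))\}^{1-\nu}$. For an efficient estimator the loss must diverge, but it can do so arbitrarily slowly. Slowly diverging factors at the boundary are known in the dense case [6, 9, 15]. The present results give their exact size and include the sparse case.

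Taking $\delta_n=n^{-\gamma}$ with any $\gamma>r$ gives the sharp form, for mean squared error, of the constrained risk bound in [3]. It is (4) with $1-r$ replaced by $\gamma-r$. The assumption $\delta_n=o(n^{-r})$ is what makes the problem one of adaptation. We make no claim about the nonadaptive minimax constant for $r\le1$.

**4. Proofs.** We first establish two lemmas and the propositions, then Theorem 2, and finally Theorem 1. Throughout, $n$ is large. Constants $C$ may depend on the ball and on the exponent $c$ of the tolerance, but not on $n$, $m$ or $\theta$. Put $N=n^{2-r}\le n^2$. Since $m\ge n^{1/4}$ for $m\in\mathcal M$, we have $\log2\le\ell_m\le C\log m$.

4.1. *Preparatory results.* Let

$$\Lambda_y(x)=e^{-y^2/2}\cosh(yx),\qquad h_a=(\Lambda_a-1)/a^2,\qquad h_0(x)=(x^2-1)/2 .$$

For even $f$ we have $Ef(y+z)=Ef(z)\Lambda_y(z)$. Also $E\Lambda_a(z)\Lambda_y(z)=\cosh(ay)$. Hence

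$$Eh_a(y+z)=\sum_{k\ge1}\frac{a^{2k-2}y^{2k}}{(2k)!},\qquad Eh_a(z)^2=\psi(a)=\sum_{k\ge1}\frac{a^{4k-4}}{(2k)!}. \tag{9}$$

We also use the fact that $|y+z|$ is stochastically larger than $|z|$.

If $\theta\in\Theta$, then $\sum_{i\in I_j}|\mu_i|^{p_*}\le(M^2n)^{p_*/2}2^{-j\sigma}$. This is immediate for $p\le2$ and follows from Hölder's inequality for $p>2$. Thus, for $m$ a power of two,

$$\sum_{i\ge m}|\mu_i|^{p_*}\le Cn^{p_*/2}m^{-\sigma}=C\sqrt N\,(N/m)^\sigma. \tag{10}$$

In particular, $S\le Cnm_0^{-2s_*}$, so $S\log n=o(n)$ uniformly over $\Theta$. Since $\min(y^2,\tau)\le(1+\tau)|y|^{p_*}$, summing over levels also gives, for powers of two $m'\ge m$,

$$\sum_{i\ge m'}\min(\mu_i^2,\tau_{m,i})\le C\{1+\log(m'/m)\}\,n^{p_*/2}(m')^{-\sigma}. \tag{11}$$

LEMMA 1. *Let $Z_m=\hat S_m-E\hat S_m$ and $D_m=\sum_{i>m}\min(\mu_i^2,\tau_{m,i})$. Then*

$$0\le S-E\hat S_m\le D_m,\qquad EZ_m^2\le240(m+S).$$

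*If $m\ge S$, then $E(Z_m-w_m)_+^2\le Cme^{-2\ell_m}$.*

PROOF. Since $x^2=(x^2-\tau)_++\min(x^2,\tau)$,

$$y^2-\big\{E((y+z)^2-\tau)_+-E(z^2-\tau)_+\big\}=E\min((y+z)^2,\tau)-E\min(z^2,\tau).$$

By stochastic ordering the left side is at most $y^2$ and the right side lies in $[0,\tau]$. This proves the bias bound.

For a locally Lipschitz $f$ with $E|f(z)|<\infty$, the inequality of Maurey and Pisier [16] states that

$$E\exp\{f(z)-Ef(z)\}\le E\exp\{\pi^2f'(z)^2/8\}.$$

Take $f(z)=\lambda((y+z)^2-\tau)_+$ with $|\lambda|\le1/13$, and let $\beta=20\lambda^2\le1/8$. Considering the cases $|y|\ge|z|$ and $|y|<|z|$ shows that $\pi^2f'(z)^2/8\le\beta(y^2+z^21\{z^2>\tau/4\})$. Moreover,

$$E\exp(\beta z^21\{z^2>\tau/4\})\le1+\beta e^{-\tau/32}Ez^2e^{z^2/4}=1+2^{3/2}\beta e^{-\tau/32}.$$

Now $\sum_ie^{-\tau_{m,i}/32}=\sum_i\min(1,m^2/i^2)\le2m$. Independence and Fatou's lemma give

$$Ee^{\lambda Z_m}\le\exp\{120\lambda^2(m+S)\},\qquad|\lambda|\le1/13 .$$

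This implies the variance bound. For the last claim use $y_+^2\le\lambda^{-2}e^{\lambda y}$ with $\lambda=\frac3{32}\sqrt{\ell_m/m}$, for which $240\lambda^2m-\lambda w_m\le-2\ell_m$. □

LEMMA 2. *For $m\in\mathcal M$, write $d=d_m$ and $\ell=\ell_m$. Then*

$$E|W-EW|^2\le d^2,\qquad \Delta_m\le\frac{2d}{\sqrt m}\sum_{i\ge m/d}\min(\mu_i^2,1).$$

*If $\Delta_m\le\ell^{1/4}$, then $P(\chi_m>\zeta_m)\le C\exp(-\ell-\ell^{3/4})$.*

PROOF. The first bound holds because $\operatorname{Var}O_{B,G}\le EO_{B,G}$ and the counts sum to at most $m$. For the second, bound $|EW|$ by the $\ell_1$ norm of $EW$ and note that

$$\sum_G\big|P(|y+z|\in G)-1/d\big|\le E|\Lambda_y(z)-1|\le\min\{2,y^2\psi(|y|)^{1/2}\}\le2\min(y^2,1).$$

For the last claim we may assume $\ell\ge2$. Let $c$ be a unit vector. Then $\langle c,W-EW\rangle=\sum_i(V_i-EV_i)$, where $V_i=dm^{-1/2}c_{B,G}$ when $i\in B$ and $|X_i|\in G$. The $V_i$ are independent, $|V_i|\le d/\sqrt m$, and

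$$\sum_iEV_i^2=\frac{d^2}m\sum_{B,G}c_{B,G}^2\,EO_{B,G}\le1+\frac{d\Delta_m}{\sqrt m}.$$

Use $e^x-1-x\le x^2e^{|x|}/2$ and $\ell\le C\log m$. For $\lambda=\sqrt{2\ell}$ this yields

$$\log Ee^{\lambda\langle c,W-EW\rangle}\le\ell\,e^{\lambda d/\sqrt m}\big(1+d\Delta_m/\sqrt m\big)\le\ell+C .$$

The unit sphere has a $(1/\ell)$-net with at most $(3\ell)^{d^2}$ points. On the event $\chi_m>\zeta_m$, some point $c$ of the net satisfies $\langle c,W-EW\rangle\ge(1-1/\ell)(\sqrt{2\ell}+\ell^{1/4})$. Therefore

$$P(\chi_m>\zeta_m)\le(3\ell)^{d^2}\exp\big\{\ell+C-(1-1/\ell)(2\ell+\sqrt2\,\ell^{3/4})\big\}.$$

The claim follows because $d^2\log(3\ell)=o(\ell^{3/4})$ as $\ell\to\infty$. □

4.2. *Proofs of the propositions.*

PROOF OF PROPOSITION 1. (i) Replacing $g$ by $\lambda g$ multiplies $\int g$ and $U$ by $\lambda$, and $\|b\|$ by $\lambda^{1/p_*}$. This gives the first identity in (6).

Next replace $(g(t),a(t))$ by $(\lambda^{-1/2}g(t/\lambda),a(t/\lambda))$. This preserves $U$, multiplies $\int g$ by $\lambda^{1/2}$, and multiplies $\|b\|$ by $\lambda^{1/(2p_*\nu)}$. Here $\lambda>0$ is arbitrary for $L_p$ balls and is a power of two for Besov balls. Hence

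$$\kappa(x)=x^{-1/2}\omega(1,x^{1/(2p_*\nu)})$$

satisfies (6) and $\kappa(2x)=\kappa(x)$, and it is constant for $L_p$ balls. For $\lambda\ge1$, monotonicity gives $\omega(1,R)\le\omega(1,\lambda^{1/p_*}R)\le\lambda\omega(1,R)$. So positivity, finiteness and continuity all follow from $0<\omega(1,1)<\infty$.

For positivity take a small constant $g$ on $[1,2)$, with $a=1$ if $p<2$. For finiteness let $U\le1$ and $\|b\|\le1$. Then $\int_0^1g\le\sqrt2$ and $\int_{2^j}^{2^{j+1}}b^{p_*}\le2^{-j\sigma}$. This suffices when $p\ge2$. When $p<2$, we have $g\le(2j+1)b^p$ on the set $\{a^2\le2j+1\}$. Applying the Cauchy–Schwarz inequality on the complement gives, for $j\ge0$,

$$\int_{2^j}^{2^{j+1}}g\le(2j+1)2^{-j\sigma}+\big\{2^j/\psi(\sqrt{2j+1})\big\}^{1/2},$$

which is summable.

(ii) Let $p<\infty$. Since $\omega(u,R)=\kappa\,(u^2)^{\beta_1}(R^p)^{\beta_2}$, taking the supremum over profiles with $U$ and $\|b\|$ finite gives

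$$\sup\Big\{\int g-U^2-\|b\|^p\Big\}=\sup_{x,y\ge0}\{\kappa x^{\beta_1}y^{\beta_2}-x-y\}=\beta_0F,$$

where $F$ is defined by $F^{\beta_0}=\kappa\beta_1^{\beta_1}\beta_2^{\beta_2}$. The unique maximizer on the right is $(x,y)=(\beta_1F,\beta_2F)$, so any maximizing profile has $\int g=F$.

The left side can be maximized separately at each $t$. For $p<2$, maximizing $g-g^2\psi(a)-t^{ps}ga^{p-2}$ over $g$ and then over $a$ gives the stated integrand. For $2\le p<\infty$, the maximizer is nonincreasing in $t$ and, where positive, solves $1-g=(p/2)t^{ps}g^{p/2-1}$. Thus

$$F=\int_0^1\big\{(2/p)(1-g)g^{1-p/2}\big\}^{1/(ps)}dg,$$

which is the stated beta integral. For $p=\infty$, maximize $\int g-U^2$ subject to $\|b\|\le1$ in the same way. The maximizer is $g=\min(1,t^{-2s})$, with integral $s/\alpha$.

(iii) For $R=1$, the extremal profiles in (5) are $g=\min(\lambda,2^{-2js})$ on $[2^j,2^{j+1})$, with $\lambda>0$. For $2^{-2s}<\lambda<1$ they have $\int g=2\lambda+c_1$ and $U^2=\lambda^2+c_2$, with constants $c_1,c_2>0$. So $\omega(u,1)=c_1+2\sqrt{u^2-c_2}$ on an interval, and this is not a multiple of $u^{1-\nu}$. □

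PROOF OF PROPOSITION 2. Take $d\ge4^J$, so that $[4^{-J}m,m)$ is a union of blocks. Put $y_i=|\mu_i|1\{|\mu_i|\le K\}$, and let $\langle\cdot\rangle_B$ denote an average over $i\in B$. On each of these blocks where $y$ does not vanish, define

$$g_B=\langle y^2\rangle_B,\qquad a_B=\begin{cases}\big(\langle y^2\rangle_B/\langle y^p\rangle_B\big)^{1/(2-p)},&p<2,\\0,&p\ge2.\end{cases}$$

Set $g=0$ elsewhere. This is a step profile with $a_B\le K$, and $\int g$ is the sum to be bounded. It suffices to show that $\|b\|\le(1+\epsilon)R$ and $U\le(1+\epsilon)\Delta_m$.

We have $\|b\|_{L_p(B)}\le\|(\mu_i)_{i\in B}\|_{\ell_p}$, by definition if $p<2$ and by Jensen's inequality if $p\ge2$. Each block lies within one dyadic level, and the ratio of its endpoints is at most $1+4^J/d$. Hence $\|b\|\le(1+4^J/d)^sR\le(1+\epsilon)R$ for large $d$.

To bound $U$, we first show that

$$\big\langle Eh_{a_B}(y_i+z)\big\rangle_B\ge g_B\psi(a_B). \tag{12}$$

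For $p\ge2$ this is an equality. For $p<2$, weight the nonzero $y_i$ proportionally to $y_i^2$. Their weighted power mean of order $p-2$ is $a_B$. Power means increase with the order, so $\langle y^{2k}\rangle_B\ge g_Ba_B^{2k-2}$ for all $k\ge1$. Now (12) follows from (9).

Let $\tilde h_a$ be the even step function obtained by averaging $h_a(z)$ conditionally on the interval $G$ containing $|z|$. It is nondecreasing in $|x|$, and $E\tilde h_a(z)=0$ and $E\tilde h_a(z)^2\le\psi(a)$. By stochastic ordering, $E\tilde h_a(y+z)\ge0$ for every $y$.

The set $\{h_a:0\le a\le K\}$ is compact in Gaussian $L_2$, because $a\mapsto h_a$ is continuous. The partitions are nested as $d$ doubles and they generate the Borel sets. Martingale convergence therefore gives

$$\eta_d:=\sup_{a\le K}\big\{E(\tilde h_a-h_a)^2(z)\big\}^{1/2}\to0 .$$

For $0\le y\le K$ and $a\le K$,

$$|E(\tilde h_a-h_a)(y+z)|=\big|E(\tilde h_a-h_a)(z)(\Lambda_y(z)-1)\big|\le\eta_d\,\psi(K)^{1/2}y^2,$$

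while $Eh_a(y+z)\ge y^2/2$. So for large $d$ we have $E\tilde h_a(X_i)\ge(1+\epsilon)^{-1}Eh_a(y_i+z)$ for every $i$. This includes the indices with $|\mu_i|>K$, for which the right side is zero. By (12),

$$\sum_Bg_B\sum_{i\in B}E\tilde h_{a_B}(X_i)\ge(1+\epsilon)^{-1}U^2 .$$

The left side equals $\langle c,EW\rangle$ with $c_{B,G}=(\sqrt m/d)\,g_B\tilde h_{a_B}(G)$, and $|c|^2\le\sum_B(m/d)g_B^2\psi(a_B)=U^2$. Hence $U\le(1+\epsilon)\Delta_m$. □

4.3. *Proof of Theorem 2.* The truncation in (8) increases $|T-nQ(\theta)|$ by at most $n^{1/4}$, and

$$E(\hat S_0-S_0)^2=4S_0+2(m_0-1). \tag{13}$$

The main task is to bound the positive and negative parts of $\hat S-S$.

*Overestimation.* Since $E\hat S_m\le S$, for any $m_1\ge0$ we have

$$(\hat S-S)_+^2\le\sum_{m\le m_1}Z_m^2+2\sum_{m>m_1}\big\{(Z_m-w_m)_+^2+w_m^21\{\chi_m>\zeta_m\}\big\}, \tag{14}$$

where the sums run over $\mathcal M$. Lemma 2 and (10) give

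$$\Delta_m\le Cd_m^{1+\sigma}(N/m)^{\sigma+1/2}.$$

Because $d_m\le2+\log(1+\ell_m)$, there is a constant $C_0$ such that $\Delta_m\le\ell_m^{1/4}$ whenever $m>\max(C_0v,N)$. Take $m_1=\max(C_0v,N,S)$.

The first sum in (14) has $O(\log n)$ terms. By Lemma 1 its expectation is at most $C(m_1+S\log n)$. By Lemmas 1 and 2 and the identity $m=ve^{\ell_m}$, the second sum has expectation at most

$$Cv\sum_{m\in\mathcal M}\big\{e^{-\ell_m}+\ell_m\exp(-\ell_m^{3/4})\big\}\le Cv,$$

since the $\ell_m$ are positive and increase in steps of $\log2$. Thus, uniformly over $\Theta$,

$$E(\hat S-S)_+^2\le C(v+N)+o(n). \tag{15}$$

*Underestimation.* For every $m\in\mathcal M$, Lemma 1 gives

$$(S-\hat S)_+\le D_m+|Z_m|+w_m1\{\chi_m\le\zeta_m\}. \tag{16}$$

*Proof of (i).* At $\theta=0$ we have $S=0$ and $\Delta_m=0$ for all $m$. We may take $m_1=0$ in (14), so $E_0(\hat S)_+^2\le Cv$. Also

$$0\le n\hat Q\le2(\hat S)_++2\hat S_01\{\hat S_0>n^{1/4}/2\}.$$

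If $v\ge n^{1/4}$, then $E_0\hat S_0^2\le2m_0\le4v$. Otherwise $m_0\le2n^{1/4}$, and $E_0\hat S_0^{2k}\le C_km_0^k$ for every integer $k\ge1$. Then

$$E_0\hat S_0^21\{\hat S_0>n^{1/4}/2\}\le C_kn^{1/2-k/4},$$

which is $O(v)$ for large $k$. In both cases $E_0\hat Q^2=O(v/n^2)=O(\delta_n)$.

*Proof of (iii).* Here $v=o(n)$, and $N$ is a power of $n$ with exponent less than one. Apply (16) with the smallest $m\in\mathcal M$ exceeding $N$. Then $m\le4\max(v,N,n^{1/4})$, so

$$w_m^2\le C\{v+(N+n^{1/4})\log n\}=o(n).$$

Also $D_m^2\le CN$ by (11), and $EZ_m^2=o(n)$ by Lemma 1. With (15), this gives $E(\hat S-S)^2=o(n)$ uniformly over $\Theta$. By (13), $E(\hat S_0-S_0)^2=4nQ(\theta)+o(n)$ uniformly. Since $Q$ is bounded on $\Theta$, part (iii) follows.

*Proof of (ii).* By (i) and Theorem 1, only the upper bound is needed. Write $u=u_n$ and $\omega_n=n\rho_n$, and let $m_*$ be the largest power of two not exceeding $\bar m$. We have $u\to\infty$, $u^2=O(\log n)$, $N\ge n$ and $v=Ne^{-u^2/2}$. By (6),

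$$\omega_n\asymp u\sqrt{m_*}\asymp n^{p_*/2}m_*^{-\sigma}\asymp\sqrt N\,u^{1-\nu}. \tag{17}$$

Hence the right sides of (13) and (15) are $o(\omega_n^2)$, and $n^{1/4}=o(\omega_n)$. It remains to bound $(S-\hat S)_+$.

Fix $\epsilon>0$. For a fixed integer $J\ge1$ put $m_\pm=2^{\pm J}m_*$. Since $m_\pm\asymp Nu^{-2\nu}$, both cutoffs belong to $\mathcal M$ for large $n$, and

$$\ell_{m_\pm}\sim u^2/2,\qquad\zeta_{m_+}\sim u,\qquad d_{m_+}\to\infty,\qquad d_{m_+}=o(u).$$

Lemma 1 gives $EZ_{m_\pm}^2=o(\omega_n^2)$ uniformly over $\Theta$. By (11) and (17), for large $n$,

$$w_{m_-}\le C2^{-J/2}\omega_n,\qquad D_{m_+}\le\sum_{i\ge m_+}\min(\mu_i^2,\tau_{m_-,i})\le C(1+J)2^{-J\sigma}\omega_n,$$

with $C$ independent of $J$. Choose $J$ so that both bounds are at most $\epsilon\omega_n$.

By (10), at most $CK^{-p_*}2^{J\sigma}\omega_n$ indices $i\in[m_-,m_+)$ have $|\mu_i|>K$. Each contributes at most $128J\log2$ to $D_{m_-}$. Choose $K$ so that their total contribution is at most $\epsilon\omega_n$. Then

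$$D_{m_-}\le H+2\epsilon\omega_n,\qquad H=\sum_{m_-\le i<m_+}\mu_i^21\{|\mu_i|\le K\}.$$

We distinguish two cases according to the nonrandom number $\Delta_{m_+}$.

*Case* 1. $\Delta_{m_+}\le(1+\epsilon)u$. Proposition 2 and (6) give

$$H\le\omega\big((1+\epsilon)^2u,\,(1+\epsilon)M\sqrt n\big)\le(1+\epsilon)^2\omega_n .$$

Using $m_-$ in (16), we obtain

$$(S-\hat S)_+\le\{(1+\epsilon)^2+3\epsilon\}\omega_n+|Z_{m_-}|.$$

*Case* 2. $\Delta_{m_+}>(1+\epsilon)u$. For large $n$, the test at $m_+$ can accept only if $|W-EW|\ge\epsilon u/2$. By Lemma 2 this has probability at most $4d_{m_+}^2/(\epsilon u)^2=o(1)$. Since $w_{m_+}=O(\omega_n)$, using $m_+$ in (16) gives

$$\{E(S-\hat S)_+^2\}^{1/2}\le\epsilon\omega_n+o(\omega_n).$$

Both cases are uniform in $\theta\in\Theta$. Therefore

$$\limsup_{n\to\infty}\mathcal R(\hat Q,\Theta)^{1/2}/\rho_n\le(1+\epsilon)^2+3\epsilon,$$

and letting $\epsilon\to0$ completes the proof. □

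REMARK. If $r\le1$, then $1<p_*\le2$ and $s\le1$. The constants in the proof of (ii), including the bounds on $\kappa$, then depend on the ball only through a lower bound for $s_*$ and upper and lower bounds for $M$. If $\delta_n=o(1/n)$, then $u_n\to\infty$ uniformly as well. So the upper bound in (ii) is uniform over all balls with $r\le1$, $s_*\ge c'$ and $c'\le M\le1/c'$, for any $c'>0$.

4.4. *Proof of Theorem 1.* Keep the notation $u$, $\omega_n$, $m_*$ from above, and fix $0<\epsilon<1/5$. It suffices to argue along subsequences on which $\bar m/m_*\to x\in[1,2]$. Put $R=x^{1/(2p_*\nu)}$. By Proposition 1,

$$\omega_n\sim u\sqrt{m_*}\,\omega(1,R),\qquad M\sqrt n\sim u^{1/p_*}m_*^{1/(2p_*\nu)}R .$$

Take a nearly extremal profile for $\omega(1,R)$ and multiply its first component by $1-\epsilon$. This gives a profile $(g_0,a_0)$ with

$$U_0\le1-\epsilon,\qquad\|b_0\|<R,\qquad\int g_0>(1-2\epsilon)\omega(1,R).$$

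By monotone convergence we may assume that $g_0$ is bounded and has compact support in $(0,\infty)$. If $p<2$, we may also assume that $a_0$ is bounded away from zero and infinity. Set

$$g(t)=um_*^{-1/2}g_0(t/m_*),\qquad a(t)=a_0(t/m_*).$$

Then $\sup g\to0$, and for some $\eta>0$ and all large $n$,

$$U\le(1-\epsilon)u,\qquad\|b\|\le(1-\eta)M\sqrt n,\qquad\int g\ge(1-3\epsilon)\omega_n .$$

*The prior.* Let $g_i=\int_i^{i+1}g$. Under the prior $\Pi$ the $\mu_i$ are independent and symmetric. If $p\ge2$, let $|\mu_i|=\sqrt{g_i}$. If $p<2$, draw $t$ uniformly from $[i,i+1)$, and let $|\mu_i|=a(t)$ with probability $g(t)/a(t)^2$ and $\mu_i=0$ otherwise. In both cases $E\mu_i^2=g_i$. We claim that

$$\Pi\Big(\theta\in\Theta,\ \sum_i\mu_i^2\ge(1-4\epsilon)\omega_n\Big)\to1. \tag{18}$$

For $p\ge2$, Jensen's inequality gives $|\mu_i|\le\|b\|_{L_p[i,i+1)}$. So $\|\mu\|\le\|b\|$, and the event in (18) is certain.

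For $p<2$ we have $E|\mu_i|^p=\int_i^{i+1}b^p$. The coordinates are bounded, they occupy a bounded number of levels near $m_*$, and the expected number of nonzero ones is $O(u\sqrt{m_*})$. Hence $\sum\mu_i^2$ has variance $O(\omega_n)$. Each of the sums

$$\sum_ii^{ps}|\mu_i|^p,\qquad 2^{jps}\sum_{i\in I_j}|\mu_i|^p$$

has mean at most the corresponding integral of $b^p$, and standard deviation $O(m_*^{ps}\omega_n^{1/2})=o(n^{p/2})$. Chebyshev's inequality gives $\|\mu\|\le\|b\|+o_P(\sqrt n)$, and (18) follows.

*The likelihood ratio.* The mixture $P_\Pi$ has density $\mathcal L=\prod_i(1+\xi_i)$ with respect to $P_0$, where

$$\xi_i=g_ih_{\sqrt{g_i}}(X_i)\quad(p\ge2),\qquad \xi_i=\int_i^{i+1}g(t)h_{a(t)}(X_i)\,dt\quad(p<2).$$

Only finitely many $\xi_i$ are nonzero. Under $P_0$ they are independent and centered. By (9) and Jensen's inequality,

$$\sum_iE_0\xi_i^2\le(1+o(1))U^2.$$

Since $\Lambda_y\ge1-y^2/2$, we have $\xi_i\ge-\frac12\sup g=-o(1)$. Taylor's formula then gives, uniformly in $i$,

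$$(1+\xi_i)^{1+\epsilon}\le1+(1+\epsilon)\xi_i+\tfrac12\epsilon(1+\epsilon)(1+o(1))\xi_i^2 .$$

Consequently

$$\log E_0\mathcal L^{1+\epsilon}\le\tfrac12\epsilon(1+\epsilon)(1-\epsilon)^2u^2(1+o(1)).$$

Let $\mathcal A=\{\tilde Q>\epsilon\rho_n\}$. Since $\rho_n^2\ge n^{-r}$ for large $n$, Markov's inequality gives

$$P_0(\mathcal A)\le C\epsilon^{-2}\delta_nn^r=C\epsilon^{-2}e^{-u^2/2}.$$

By Hölder's inequality,

$$P_\Pi(\mathcal A)\le(E_0\mathcal L^{1+\epsilon})^{\frac1{1+\epsilon}}P_0(\mathcal A)^{\frac\epsilon{1+\epsilon}}\le\exp\Big\{\frac{\epsilon u^2}2\Big((1-\epsilon)^2-\frac1{1+\epsilon}+o(1)\Big)\Big\}.$$

This tends to zero because $(1-\epsilon)^2(1+\epsilon)<1$.

Combining this with (18), we find that $\theta\in\Theta$ and $Q(\theta)-\tilde Q\ge(1-5\epsilon)\rho_n$ with probability tending to one under the joint law. Hence

$$\mathcal R(\tilde Q,\Theta)\ge(1-5\epsilon)^2\rho_n^2(1+o(1)),$$

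and the theorem follows on letting $\epsilon\to0$. □
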